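\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand\g{\mathfrak g}
\newcommand\fa{\mathfrak a}
\newcommand\p{\mathfrak p}
\newcommand\h{\mathfrak h}
\newcommand\ft{\mathfrak t}
\newcommand\fl{\mathfrak l}
\newcommand\fu{\mathfrak u}
\newcommand\fs{\mathfrak s}
\newcommand\fz{\mathfrak z}
\newcommand\fq{\mathfrak q}
\newcommand\ga{\widehat{\mathfrak g}}
\newcommand\aaa{\widehat{\mathfrak a}}
\newcommand\ha{\widehat{\mathfrak h}}
\newcommand\ta{\widehat{\mathfrak t}}
\newcommand\na{\widehat{\mathfrak n}}
\newcommand\Wa{\widehat W}
\newcommand\Dap{\widehat\Delta^+}
\newcommand\rhat{\widehat\rho}
\newcommand\cL{\mathcal L}
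\newcommand\bX{\mathbf X}
\newcommand\bD{\mathbf D}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\ov{\overline}
\newcommand\dir{{\not\!\partial}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{On the kernel of the affine Dirac operator\\ with a rescaled cubic term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be a semisimple Lie algebra, $\sigma$ an elliptic automorphism of $\g$, and $\fa$ a $\sigma$-invariant subalgebra of compact type and of any rank. Multiplying the cubic term of the Kac--Todorov Dirac operator by a real number $t$ gives a family of $\widehat L(\fa,\sigma)$-invariant operators $D_t$. We decompose the kernel of $D_t$ for every $0<t<3$ and every integrable highest weight $\widehat L(\g,\sigma)$-module. The interval is optimal: for each real $t$ outside it, the formula has a counterexample. We also compute the kernel at $t=0$ and $t=3$.

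As an application, the multiplet formula proved by Kac, M\"oseneder Frajria and Papi for $t=1$ holds unchanged for all $0<t\le3$.
\end{abstract}

\section{Introduction}
Let $\g$ be a finite-dimensional complex semisimple Lie algebra, $\sigma$ an elliptic automorphism of $\g$, $\fa$ a $\sigma$-invariant subalgebra, and $\p$ its orthocomplement for the Killing form. We assume that $\fa$ is of \emph{compact type}, i.e.\ it is the complexification of a subalgebra of a $\sigma$-stable compact real form of $\g$. Every semisimple $\fa$ has this property. Fix Cartan subalgebras $\ft\subset\h_0$ of the fixed point algebras $\fa^{\ov0}\subset\g^{\ov0}$, and put $\h_\p=\h_0\cap\p$.

Let $L(\Lambda)$ be an irreducible integrable highest weight module over $\widehat L(\g,\sigma)$, and let $F(\p)$ be the $\sigma$-twisted Clifford module of $\p$. The Kac--Todorov Dirac operator on $X=L(\Lambda)\otimes F(\p)$ is a sum $D=Q+C$, where $Q$ is linear in the Clifford generators and $C$ is the cubic term. Both summands commute with $\widehat L(\fa,\sigma)$. Our subject is the kernel of
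\[
D_t=Q+tC,\qquad t\in\R .
\]
The kernel of $D_1$ was computed in \cite[Theorem 1.1]{KMP2} under two hypotheses: $\ft$ is the fixed space in $\h_0$ of a suitable automorphism $\mu$ commuting with $\sigma$, and $\Lambda+\rhat$ vanishes on $\h_\p$. We impose neither, and we let $t$ vary. The remaining notation in our main result is explained in Section \ref{setup}.

\begin{theorem}\label{main}
Let $r=\lfloor(\rank\g^{\ov0}-\rank\fa^{\ov0}+1)/2\rfloor$. Let $\Wa'_t$ be the set of elements $w$ of the Weyl group of $\widehat L(\g,\sigma)$ such that $w(\Lambda+t\rhat)$ vanishes on $\h_\p$ and is $\fa$-dominant.
\begin{enumerate}
\item If $0<t<3$, then, as an $\widehat L(\fa,\sigma)$-module,
\begin{equation}\label{kerd}
\Ker D_t=2^r\sum_{w\in\Wa'_t}V\bigl(\varphi^*(w(\Lambda+\rhat))-\rhat_\fa\bigr).
\end{equation}
\item For every real $t\notin(0,3)$ there are $\g,\sigma,\fa,\Lambda$ for which \eqref{kerd} is false.
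\end{enumerate}
\end{theorem}

Two weights enter \eqref{kerd}. The weight $\Lambda+t\rhat$ decides which $w$ contribute, while the highest weights are computed from $\Lambda+\rhat$. Hence in unequal rank the kernel can move with $t$. The kernels at $t=0$ and $t=3$ are given in Theorems \ref{zero} and \ref{three}. In the setting of \cite{KMP2}, which includes the equal rank case, the kernel does not move.

\begin{cor}\label{mu}
Suppose that $\h_0$ is the centralizer of $\ft$ in $\g^{\ov0}$, and that $\ft=\h_0^\mu$ for an elliptic automorphism $\mu$ which commutes with $\sigma$ and preserves $\h_0$ and the positive roots of $\g^{\ov0}$. Then $\Ker D_t=\Ker D$ for all $0<t\le3$. This space is zero unless $(\Lambda+\rhat)|_{\h_\p}=0$, and in that case it is given by the formula of \cite[Theorem 1.1]{KMP2}.
\end{cor}

The problem comes from the finite-dimensional theory. Parthasarathy \cite{P} treated symmetric pairs, where the cubic term vanishes. For other pairs there is a family of operators $\dir_t$, studied by Slebarski \cite{S}, Goette \cite{G} and Agricola \cite{Ag}. It corresponds to the invariant connections $\nabla_ab=\frac t3[a,b]_\p$ on a compact normal homogeneous space. The value $t=0$ gives the canonical connection, $t=3$ the connection with the opposite torsion, and $t=\frac32$ the Levi-Civita connection. At $t=1$ the square of the operator is a difference of Casimir operators, and Kostant \cite{Ko} used this to decompose the kernel into a multiplet in equal rank. Mehdi and Zierau \cite{MZ} removed the rank condition, still for $t=1$.

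For $t\ne1$ there is in general no such formula for the square. The closest earlier result is due to Afentoulidis-Almpanis \cite{AA}. In finite dimension and equal rank he proved that $\Ker\dir_t=\Ker\dir_1$ for $0<t<2$, and he computed $\Ker\dir_0$ when $\fa$ is a Cartan subalgebra. Corollary \ref{finite} extends the first of these results to $0<t<3$ and to arbitrary rank.

The affine operator $D$ was introduced in \cite{KT}. Its kernel was found in equal rank by Landweber \cite{L} and, with a twist $\sigma$, in \cite{KMP1}; see \cite{Me} for general Kac--Moody algebras. These papers, like \cite{KMP2}, concern $t=1$. For that value, Theorem \ref{main} is the affine counterpart of \cite{MZ} and follows from the formula for $D^2$ (Remark \ref{tone}). The substance of the theorem is the case $t\neq1$.

Our method is to pair the equation $D_tv=0$ with $D_1v$, after passing to the Clifford module of the whole of $\g$. This gives an identity between expected values of weights and of the Casimir operator of the diagonal action of $\widehat L(\g,\sigma)$. An upper bound for this Casimir operator settles $t\le1$, and a lower bound settles $1<t\le3$. The shifted operators in Proposition \ref{key} are modelled on the Dirac family of Freed, Hopkins and Teleman \cite{FHT}. We do not describe the kernel for $t\notin[0,3]$. For an individual pair $(\g,\fa)$, formula \eqref{kerd} may hold on a larger interval, which we do not determine.

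The paper is organized as follows. Section \ref{setup} fixes notation and lists the facts that we quote. Section \ref{weights} contains the inequalities, and Section \ref{dirac} the identity. In Section \ref{proof} we prove the first part of Theorem \ref{main}. Section \ref{ends} treats the endpoints and Corollary \ref{mu}. Section \ref{outside} contains the counterexamples.

\section{Setup}\label{setup}
Let $(\cdot,\cdot)$ be a positive multiple of the Killing form, and $2g$ the eigenvalue of the Casimir operator on $\g$. Fix a $\sigma$-stable compact form as in the introduction. Let $a\mapsto a^*$ be the antilinear map equal to $-1$ on it, so that $\fa^*=\fa$ and $(a,a^*)>0$ for $a\ne0$. We take $\ft$ and $\h_0$ to be $*$-stable. Then $\h_0=\ft\oplus\h_\p$.

Such a compact form exists whenever $\fa$ is the Lie algebra of a connected reductive algebraic subgroup $A$ of the adjoint group. Indeed, the algebraic group generated by $A$ and $\sigma$ is reductive. Take a maximal compact subgroup of it containing $\sigma$, and enlarge this to a maximal compact subgroup of $\mathrm{Aut}(\g)$.

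For $\mathfrak b=\g,\fa,\p$, let $\mathfrak b^{\ov j}$ be the $e^{2\pi ij}$-eigenspace of $\sigma$ and put $\cL\mathfrak b=\bigoplus_{j\in\R}z^j\otimes\mathfrak b^{\ov j}$. We set $(z^i\otimes a,z^j\otimes b)=\delta_{i,-j}(a,b)$ and $(z^j\otimes a)^*=z^{-j}\otimes a^*$. As in \cite[\S2]{KMP2}, let
\[
\ga=\widehat L(\g,\sigma)=\cL\g\oplus\C K\oplus\C d,\qquad
\aaa=\widehat L(\fa,\sigma)=\cL\fa\oplus\sum_i\C K_i\oplus\C d,
\]
with one $K_i$ for each eigenvalue $2g_i$ of the Casimir operator of $\fa$ on $\fa$. Let $\varphi:\aaa\to\ga$ be the natural homomorphism, with $\varphi(K_i)=K$, and let $\varphi^*$ be the corresponding restriction of weights. If $\sigma$ is indecomposable, $\ga$ is an affine Kac--Moody algebra \cite[\S3]{KMP2}. In general the standard theory of integrable modules \cite{Kac} applies factor by factor.

Put $\ha=\h_0\oplus\C K\oplus\C d$ and $\ta=\ft\oplus\C K\oplus\C d$. We identify $\ha$ with $\ha^*$ by the invariant form. Writing $\ov y\in\h_0$ for the finite part of a weight $y$, we have
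\[
(y,y')=(\ov y,\ov y')+y(K)y'(d)+y'(K)y(d),
\]
and we put $\|y\|^2=(y,y)$. The \emph{level} of $y$ is $y(K)$. We call $y$ \emph{real} if $\ov y^*=\ov y$ and $y(K),y(d)\in\R$. Note that $y\in\ta$ if and only if $y|_{\h_\p}=0$.

Choose positive roots for $\g^{\ov0}$ and for $\fa^{\ov0}$, and declare the roots with $\alpha(d)>0$ positive. This gives positive systems $\Dap,\Dap_\fa$ and nilpotent subalgebras $\na,\na_\fa$. Let $\Wa$ be the Weyl group of $\ga$, and $\delta$ the weight corresponding to $K$. A real weight $y\in\ta$ is \emph{$\fa$-dominant} if $\beta(y)\ge0$ for all $\beta\in\Dap_\fa$. A \emph{singular vector} of an $\aaa$-module is a weight vector killed by $\na_\fa$, and $V(\xi)$ is the irreducible $\aaa$-module of highest weight $\xi$.

The weight $\rhat$ has level $g$, vanishes on $d$, and has finite part $\rho_\sigma=\sum_{0\le j<1/2}(1-2j)\rho_{\ov j}$. Here $\rho_{\ov0}$ is the half-sum of the positive roots of $\g^{\ov0}$, and $\rho_{\ov j}$, $\ov j\neq\ov 0$, is the half-sum of the weights of $\g^{\ov j}$. It equals $1$ on the simple coroots \cite[Lemma 5.3]{KMP1}. The same formulas for $\fa$, with $\rhat_\fa(K_i)=g_i$, define $\rhat_\fa$. We fix a dominant integral $\Lambda$ of level $k$, with $\Lambda(d)\in\R$ (which is no loss), and put
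\[
\lambda_t=\Lambda+t\rhat,\qquad\lambda=\lambda_1 .
\]

The Clifford generators satisfy $\{\psi(a),\psi(b)\}=2(a,b)$ for $a,b\in\cL\g$. Let $F(\p)$ be the irreducible $\mathbb Z/2$-graded module for $\psi(\cL\p)$ generated by vectors which are killed by $\psi(z^j\otimes a)$, $j>0$, and by $d$. It is the module $F^\sigma(\p)$ of \cite{KMP2}. Define $F(\fa)$ in the same way, and put
\[
F=F(\p)\otimes F(\fa),\qquad \bX=L(\Lambda)\otimes F=X\otimes F(\fa).
\]
Here $\psi(a)$, $a\in\cL\fa$, acts as $\epsilon\otimes\psi(a)$, where $\epsilon$ is the parity operator. These spaces carry positive definite Hermitian forms for which $*$ is the adjoint and the even and odd parts of each factor are orthogonal.

There is a representation $\gamma$ of $\ga$ on $F$, of level $g$, with $[\gamma(a),\psi(b)]=\psi([a,b])$. It is a finite multiple of $L(\rhat)$ \cite{KP}. Its pull-back to $\aaa$ is the tensor product of representations on $F(\p)$ and $F(\fa)$. In particular $X$ is a unitary $\aaa$-module. Hence each of its submodules is a direct sum of modules $V(\xi)$, and is determined by its singular vectors.

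For dual bases $\{a_i\},\{a^i\}$ of $\cL\g$ consisting of weight vectors, put
\[
Q_\g=\sum_ia^i\otimes\psi(a_i),\qquad
C_\g=\frac1{12}\sum_{i,j}:\psi(a^i)\psi([a_i,a_j])\psi(a^j):+\ \psi(\rho_\sigma).
\]
The normal ordering refers to the triangular decomposition of $\cL\g$. The same formulas for $\fa$ define an operator $D^M_\fa=Q_\fa+C_\fa$ on $M\otimes F(\fa)$, for the $\aaa$-modules $M=X$ and $M=F(\p)$. We quote the following facts from \cite{KT} and \cite[\S4]{KMP1}, with the normalization of $\psi$ chosen above.
\begin{enumerate}
\item $Q_\g$ and $C_\g$ are symmetric, and
\begin{equation}\label{anti}
\{C_\g,\psi(a)\}=2\gamma(a)\qquad(a\in\cL\g).
\end{equation}
\item On $F$ and on $\bX$ respectively,
\begin{equation}\label{squares}
C_\g^2=\|\rhat\|^2-2gd,\qquad (Q_\g+C_\g)^2=\|\lambda\|^2-2(k+g)d .
\end{equation}
\item There are odd operators $C$ on $F(\p)$ and $D$ on $X$, commuting with $\aaa$, such that
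\[
C_\g=C\otimes1+D_\fa^{F(\p)},\qquad Q_\g+C_\g=D\otimes1+D_\fa^X .
\]
We have $D=Q+C$, where $Q$ is the part of $Q_\g$ coming from $\cL\p$.
\end{enumerate}
Thus $D_t=D+(t-1)C$ commutes with $\aaa$. Setting $\bD_t=Q_\g+tC_\g$, we have
\begin{equation}\label{split}
\bD_t=D_t\otimes1+R_t,\qquad R_t=D_\fa^X+(t-1)D_\fa^{F(\p)},
\end{equation}
and $R_t$ reverses the parity of the factor $F(\fa)$.

A \emph{vacuum vector} is a homogeneous unit vector $u\in F(\fa)$ killed by $\psi(\na_\fa)$. It is singular of weight $\rhat_\fa$. If $v\in X$ is singular of weight $\xi$, only the terms involving $\psi(\ft)$ alone survive in $D_\fa^X(v\otimes u)$, so that
\begin{equation}\label{top}
D_\fa^X(v\otimes u)=\psi\bigl((\xi+\rhat_\fa)|_\ft\bigr)(v\otimes u).
\end{equation}

\section{Preparation on weights}\label{weights}
For a real dominant weight $\zeta$, let $P(\zeta)$ be the set of real weights $y$ such that $\zeta-wy$ lies in the cone $\sum_{\alpha\in\Dap}\R_{\ge0}\alpha$ for all $w\in\Wa$. This set is convex, and it contains the weights of $L(\zeta)$ if $\zeta$ is integral. For $c,c'\ge0$ we have $cP(\zeta)+c'P(\zeta')\subset P(c\zeta+c'\zeta')$. The cone contains no line, because $(\rhat,\alpha)>0$ for $\alpha\in\Dap$. The next lemma is a convex version of \cite[Proposition 11.4]{Kac}.

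\begin{lemma}\label{convex}
Let $\zeta$ be dominant of positive level, and let $\zeta'$ be strictly dominant. If $y\in P(\zeta)$ and $y'\in P(\zeta')$, then $(y,y')\le(\zeta,\zeta')$. Equality implies $y\in\Wa\zeta$.
\end{lemma}
\begin{proof}
Since $y$ has positive level, $w^{-1}y$ is dominant for some $w$. Then
\[
(y,y')=(w^{-1}y,w^{-1}y')\le(w^{-1}y,\zeta')\le(\zeta,\zeta'),
\]
and the last inequality is strict unless $w^{-1}y=\zeta$.
\end{proof}

We recall some standard facts on top eigenspaces. Let $y$ be real of positive level, with $w^{-1}y$ dominant. Write $\cL\g=\fu_y^-\oplus\fl_y\oplus\fu_y$ according to the sign of the eigenvalues of $\ad y$. The centralizer $\widehat\fl_y=\fl_y\oplus\C K\oplus\C d$ is finite-dimensional and reductive. Let $\fs_y$ be its derived algebra.

The largest eigenvalue of $y$ on an integrable module $L(\zeta)$ is $(y,w\zeta)$. Its eigenspace $L(\zeta)^y$ is the common kernel of $\fu_y$, and it is the irreducible $\widehat\fl_y$-module generated by the line $L(\zeta)_{w\zeta}$. It is equal to that line if $y$ is regular or $y=w\zeta$. The top eigenspace $F^y$ is also the common kernel of $\psi(\fu_y)$, and $F\cong\bigwedge\fu_y^-\otimes F^y$. The top eigenspace in $\bX$ is $\bX^y=L(\Lambda)^y\otimes F^y$, with eigenvalue $(y,w\lambda)$.

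If $y\in\ta$, then $\ad y$ preserves $\cL\fa$ and $\cL\p$. Hence $F^y=F(\p)^y\otimes F(\fa)^y$, where the factors are the common kernels of $\psi(\fu_y\cap\cL\p)$ and $\psi(\fu_y\cap\cL\fa)$. The first factor is an irreducible graded module for the Clifford algebra of $\fl_y\cap\cL\p$. Put $X^y=L(\Lambda)^y\otimes F(\p)^y$. A vacuum vector $u$ is not killed by $\psi(a)$ for any negative root vector $a$ of $\aaa$. Therefore, for $0\neq v\in X$ and $y\in\ta$,
\begin{equation}\label{factor}
v\otimes u\in\bX^y\iff v\in X^y\text{ and $y$ is $\fa$-dominant}.
\end{equation}

Now let $x\in\bX$ be a unit vector. Define its \emph{mean weights} $\nu,s,m,y_t$ by
\[
\nu(h)=\langle x,(h\otimes1)x\rangle,\qquad s(h)=\langle x,(1\otimes\gamma(h))x\rangle\qquad(h\in\ha),
\]
\[
m=\nu+s,\qquad y_t=\nu+ts .
\]
The first two are convex combinations of weights of $L(\Lambda)$ and of $F$. Hence $s\in P(\rhat)$, $m\in P(\lambda)$, and $y_t\in P(\lambda_t)$ for $t\ge0$.

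Under the diagonal action of $\ga$, the space $\bX$ is an orthogonal sum of integrable modules $L(\zeta)$ with $\zeta\in P(\lambda)$. The Casimir operator $\Omega$ of \cite[\S2.5]{Kac} acts on $L(\zeta)$ by $(\zeta,\zeta+2\rhat)$. Put
\[
\omega=\langle x,\Omega x\rangle,\qquad Y=(\lambda,\lambda+2\rhat)-\omega .
\]

\begin{lemma}\label{casimir}
We have $Y\ge0$ and $\omega\ge(m,m+2s)$. Suppose that $\omega=(m,m+2s)$ and that $x$ is an eigenvector of $d$. Then $x$ lies in the isotypic component of a single $L(\zeta)$, it has weight $m\in\Wa\zeta$, and $x\in\bX^m$.
\end{lemma}
\begin{proof}
Write $x=\sum x_\zeta$, with nonzero isotypic components $x_\zeta$, and put $p_\zeta=\|x_\zeta\|^2$. Then
\[
Y=\sum p_\zeta\,(\lambda-\zeta,\lambda+\zeta+2\rhat)\ge0 .
\]
Let $\zeta_*=\sum p_\zeta\zeta$. The weight $m$ is the average, with coefficients $p_\zeta$, of the corresponding mean weights of the normalized vectors $x_\zeta$. So $m\in P(\zeta_*)$ and $m+2s\in P(\zeta_*+2\rhat)$. All $\zeta$ have level $k+g$. Lemma \ref{convex} now gives
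\[
(m,m+2s)\le(\zeta_*,\zeta_*+2\rhat)=\omega-\sum p_\zeta\,\|\ov\zeta-\ov\zeta_*\|^2\le\omega .
\]

Suppose that equality holds. Then $m=w\zeta_*$ for some $w$. Thus $0=\zeta_*-w^{-1}m$ is a positive combination of the elements $\zeta-w^{-1}\eta$ of the cone, where $\eta$ runs over the weights occurring in $x_\zeta$. So each $x_\zeta$ has weight $w\zeta$. The $\zeta$ have the same finite part, hence differ by multiples of $\delta$. Since $x$ is an eigenvector of $d$, there is only one $\zeta$.

The equality now reads $(m,s)=(m,w\rhat)$, and this is the largest eigenvalue of $m$ on $F$. Therefore $x\in L(\Lambda)\otimes F^m$. Finally $\fu_m$ kills the extremal vector $x$ and kills $F^m$. Hence $x\in L(\Lambda)^m\otimes F^m$.
\end{proof}

\section{Preparation on Dirac operators}\label{dirac}
\begin{prop}\label{key}
Let $x\in\bX$ be a unit vector, and put $B_t=\bD_t-\psi(\ov y_t)$. For all real $t,t'$,
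\[
\re\langle B_tx,B_{t'}x\rangle=(\lambda_t,\lambda_{t'})-(y_t,y_{t'})-\frac{t+t'-2}{2}\,Y .
\]
\end{prop}
\begin{proof}
Let $d'$ and $d''$ denote the action of $d$ on $L(\Lambda)$ and on $F$, and put $\mathcal Y=(\lambda,\lambda+2\rhat)-\Omega$. On the tensor product,
\[
\Omega=(\Lambda,\Lambda+2\rhat)+3\|\rhat\|^2+2\sum_ia^i\otimes\gamma(a_i)+2kd''+2gd' .
\]
By \eqref{anti}, $\{Q_\g,C_\g\}=2\sum_ia^i\otimes\gamma(a_i)$. Together with \eqref{squares} this gives
\begin{align*}
\{Q_\g,C_\g\}&=2(\Lambda,\rhat)-\mathcal Y-2kd''-2gd',\\
C_\g^2&=\|\rhat\|^2-2gd'',\\
Q_\g^2&=\|\Lambda\|^2+\mathcal Y-2kd'.
\end{align*}
Hence
\begin{align*}
\tfrac12\{\bD_t,\bD_{t'}\}={}&(\lambda_t,\lambda_{t'})-\tfrac{t+t'-2}{2}\,\mathcal Y\\
&-(k+tg)(d'+t'd'')-(k+t'g)(d'+td'').
\end{align*}
The expected value of the second line is $-y_t(K)y_{t'}(d)-y_{t'}(K)y_t(d)$.

Next, $\{\bD_t,\psi(h)\}=2(h\otimes1+t\otimes\gamma(h))$ for $h\in\h_0$. Thus
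\begin{equation}\label{moment}
\re\langle\bD_tx,\psi(h)x\rangle=y_t(h)\qquad(h=h^*\in\h_0).
\end{equation}
It follows that $\re\langle B_tx,B_{t'}x\rangle=\frac12\langle x,\{\bD_t,\bD_{t'}\}x\rangle-(\ov y_t,\ov y_{t'})$. Substituting the formula above completes the proof.
\end{proof}

\begin{cor}\label{test}
Let $v\in X$ be a singular unit vector, $u$ a vacuum vector, and $x=v\otimes u$.
\begin{enumerate}
\item If $D_tv=0$, then $y_t\in\ta$ and
\begin{equation}\label{eq1}
(\lambda,\lambda_t)-(m,y_t)=\frac{t-1}2\,Y .
\end{equation}
Equivalently,
\begin{equation}\label{eq2}
(3-t)\bigl(\|\lambda\|^2-\|m\|^2\bigr)+(t-1)\bigl(\omega-(m,m+2s)\bigr)=0 .
\end{equation}
\item If $y_t\in\ta$ and $\|\lambda_t\|^2-\|y_t\|^2=(t-1)Y$, then $D_tv=0$.
\end{enumerate}
\end{cor}
\begin{proof}
Split $\bX=\bX^+\oplus\bX^-$ orthogonally according to the parity of the factor $F(\fa)$, with $x\in\bX^+$. By \eqref{split}, the component of $\bD_tx$ in $\bX^+$ is $D_tv\otimes u$. Also $\psi(\h_\p)x\subset\bX^+$ and $\psi(\ft)x\subset\bX^-$.

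1. If $D_tv=0$, then $\bD_tx\in\bX^-$. By \eqref{moment}, $y_t$ vanishes on $\h_\p$. Hence $B_tx\in\bX^-$.

Write $\ov m=m_\ft+m_\p$ with $m_\ft\in\ft$ and $m_\p\in\h_\p$. If $v$ has weight $\xi$, then $m_\ft=(\xi+\rhat_\fa)|_\ft$. By \eqref{split} and \eqref{top},
\[
B_1x=Dv\otimes u-\psi(m_\p)x\in\bX^+ .
\]
So $\langle B_tx,B_1x\rangle=0$, and Proposition \ref{key} with $t'=1$ is \eqref{eq1}. To obtain \eqref{eq2}, substitute $\lambda_t=\lambda+(t-1)\rhat$, $y_t=m+(t-1)s$ and the definition of $Y$.

2. Proposition \ref{key} with $t'=t$ gives $B_tx=0$. Thus $\bD_tx=\psi(\ov y_t)x\in\bX^-$, so $D_tv\otimes u=0$.
\end{proof}

\section{Main result}\label{proof}
Let $\mathcal O_t$ be the set of $\fa$-dominant elements of $\Wa\lambda_t\cap\ta$.

\begin{prop}\label{singular}
Let $0\le t<3$, and assume $k>0$ if $t=0$. A singular vector $v\in X$ lies in $\Ker D_t$ if and only if $v\in X^y$ for some $y\in\mathcal O_t$.
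\end{prop}
\begin{proof}
Normalize $v$, fix a vacuum vector $u$, and put $x=v\otimes u$. Suppose first that $D_tv=0$.

\emph{Case $0\le t\le1$.} Apply Lemma \ref{convex} to $y_t\in P(\lambda_t)$ and $m\in P(\lambda)$. It shows that the left side of \eqref{eq1} is nonnegative. The right side is nonpositive by Lemma \ref{casimir}. So both vanish, and $y_t=w\lambda_t$ for some $w$. Moreover $\langle x,y_tx\rangle=(y_t,m)=(y_t,w\lambda)$ is the largest eigenvalue of $y_t$ on $\bX$. Hence $x\in\bX^{y_t}$.

\emph{Case $1<t<3$.} Both terms of \eqref{eq2} are nonnegative, by Lemmas \ref{convex} and \ref{casimir}. So $\|m\|^2=\|\lambda\|^2$, and $m=w\lambda$ for some $w$ by Lemma \ref{convex}. Then $\langle x,mx\rangle=(m,w\lambda)$ is the largest eigenvalue of $m$, and
\[
x\in\bX^m=L(\Lambda)_{w\Lambda}\otimes F_{w\rhat}.
\]
Therefore $y_t=w\lambda_t$, and again $x\in\bX^{y_t}$.

In both cases $y_t\in\ta$ by Corollary \ref{test}. By \eqref{factor}, $y_t\in\mathcal O_t$ and $v\in X^{y_t}$.

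Conversely, let $y=w\lambda_t\in\mathcal O_t$ and $v\in X^y$. Then $x\in\bX^y$ by \eqref{factor}. Either $y$ is regular or $y=w\Lambda$, so $L(\Lambda)^y$ is the line $L(\Lambda)_{w\Lambda}$. Hence $\bX^y$ is generated under $\widehat\fl_y$ by vectors of weight $w\lambda$. These lie in the isotypic component of $L(\lambda)$, so $Y=0$. Also $\nu=w\Lambda$, and $s=w\rhat$ if $t>0$. Thus $y_t=y$, and $D_tv=0$ by the second part of Corollary \ref{test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 1]
The weight $\lambda_t$ is strictly dominant, so $w\mapsto w\lambda_t$ is a bijection from $\Wa'_t$ to $\mathcal O_t$. Let $y=w\lambda_t\in\mathcal O_t$. Then $\fl_y=\h_0$, so $F(\p)^y$ is an irreducible graded module for the Clifford algebra of $\h_\p$. Hence $\dim X^y=2^r$.

Since $y$ is regular and $\fa$-dominant, $\na_\fa\subset\fu_y$. So $\na_\fa$ kills $X^y\otimes u\subset\bX^y=\bX_{w\lambda}$. It follows that $X^y$ consists of singular vectors of weight $\varphi^*(w\lambda)-\rhat_\fa$. The spaces $X^y$ are mutually orthogonal, because the weights $w\lambda$ are distinct. By Proposition \ref{singular}, their sum is the span of the singular vectors of $\Ker D_t$. Complete reducibility gives \eqref{kerd}.
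\end{proof}

\begin{rem}\label{tone}
For $t=1$ it suffices that $\fa$ is reductive, the form is nondegenerate on $\fa$, and $\ft$ is $*$-stable. This covers all the pairs considered in \cite{KMP2}. As there, $X$ is completely reducible, and $D^2$ acts on a singular vector $v$ by $\|\lambda\|^2-\|\eta_\ft\|^2$, where $\eta_\ft\in\ta$ is the common projection of the weights $\eta$ occurring in $v\otimes u$. If $Dv=0$, then $\|\lambda\|^2=\|\eta_\ft\|^2\le\|\eta\|^2\le\|\lambda\|^2$. So $\eta=\eta_\ft\in\Wa\lambda$, as in \cite[Proposition 5.2]{KMP2}, and \eqref{factor} applies. The converse part of our proof does not use the orthogonality of $\bX^\pm$. For $t\ne1$ we do use that $\fa$ is of compact type.
\end{rem}

We record the finite-dimensional consequence. Take $\sigma=1$, and let $W$ and $\rho,\rho_\fa$ be the finite Weyl group and half-sums of positive roots. Let $E$ be the finite-dimensional irreducible $\g$-module with highest weight $\ov\Lambda$, and $S$ the irreducible graded Clifford module of $\p$. Let $\dir_t$ be Kostant's operator on $E\otimes S$ with its cubic term multiplied by $t$.

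\begin{cor}\label{finite}
For $0<t<3$, the kernel of $\dir_t$ is $2^r$ times the sum of the irreducible $\fa$-modules with highest weights $w(\ov\Lambda+\rho)|_\ft-\rho_\fa$. Here $w$ runs over the elements of $W$ such that $w(\ov\Lambda+t\rho)$ vanishes on $\h_\p$ and is dominant for $\fa$.
\end{cor}
\begin{proof}
Choose a dominant integral $\Lambda$ with finite part $\ov\Lambda$ and $\Lambda(d)=0$. The kernel of $d$ in $X$ is $E\otimes S$, and $D_t$ restricts to $\dir_t$ on it. We have $(w\lambda)(d)\le0$, with equality exactly for $w\in W$. Now take the kernel of $d$ in \eqref{kerd}.
\end{proof}

\section{Decomposition rules at the endpoints}\label{ends}
\subsection{The operator without cubic term}
If $k=0$, then $D_0=Q=0$. Assume $k>0$. For $y\in\mathcal O_0$, the finite-dimensional space $F(\p)^y$ is a module over the reductive algebra $\varphi^{-1}(\widehat\fl_y)$. Let $H(y)$ be the list of its highest weights relative to $\na_\fa\cap\fl_y$, repeated according to multiplicity.

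\begin{theorem}\label{zero}
If $k>0$, then
\[
\Ker D_0=\sum_{y\in\mathcal O_0}\ \sum_{\eta\in H(y)}V(\varphi^*(y)+\eta).
\]
\end{theorem}
\begin{proof}
We have $X^y=L(\Lambda)_y\otimes F(\p)^y$, so these spaces are mutually orthogonal. Since $y$ is $\fa$-dominant, $\na_\fa=(\na_\fa\cap\fu_y)\oplus(\na_\fa\cap\fl_y)$. The first summand kills $X^y$, and the second kills the line $L(\Lambda)_y$. So the singular vectors in $X^y$ are the products of this line with the highest weight vectors of $F(\p)^y$. Apply Proposition \ref{singular}.
\end{proof}

\subsection{The value $t=3$}
Let $\fz$ be the centralizer of $\ft$ in $\g^{\ov0}$. Its roots are the roots of $\ga$ which vanish on $\ta$. Let $\rho_\fz\in\h_\p$ be the half-sum of the positive ones.

\begin{theorem}\label{three}
For $t=3$, formula \eqref{kerd} holds with $\Wa'_3$ replaced by
\[
\Wa''=\{w\in\Wa\mid w(\Lambda+3\rhat)-4\rho_\fz\text{ lies in $\ta$ and is $\fa$-dominant}\}.
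\]
In particular \eqref{kerd} itself holds at $t=3$ if $\fz=\h_0$.
\end{theorem}
\begin{proof}
\emph{Step 1: construction of kernel vectors.} Let $w\in\Wa''$ and $y=w\lambda_3-4\rho_\fz$. Let $\alpha$ be a simple root of $\fz$ and $\beta=w^{-1}\alpha$. From $(y,\alpha)=0$ we get $(\Lambda,\beta^\vee)+3(\rhat,\beta^\vee)=4$. This forces $\beta$ to be simple and $(\Lambda,\beta^\vee)=1$. Call $J$ the set of these $\beta$.

The weight $w^{-1}\rho_\fz$ is nonpositive on the simple coroots outside $J$. Hence $w^{-1}y$ and $\lambda-2w^{-1}\rho_\fz$ vanish on the coroots of $J$ and are positive on the other simple coroots. In particular $\fl_y=\fz$. Since $\fz\cap\fa=\ft$ and $y$ is $\fa$-dominant, $\na_\fa\subset\fu_y$.

As a $[\fz,\fz]$-module, $L(\Lambda)^y$ is irreducible with highest weight $\rho_\fz$. The algebra $[\fz,\fz]$ commutes with $\ft$, so it acts on $F^y$ through the factor $F(\p)^y$. That factor is the graded spin module of $\fz\cap\p=[\fz,\fz]+\h_\p$, and so is a sum of $2^r$ copies of the same self-dual irreducible module. Therefore the space $H_w$ of $[\fz,\fz]$-invariants in $X^y$ has dimension $2^r$.

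For a unit vector $v\in H_w$, the vector $x=v\otimes u$ is killed by $w\na$, and
\[
\nu=w\Lambda-\rho_\fz,\qquad s=w\rhat-\rho_\fz,\qquad m=w\lambda-2\rho_\fz,\qquad y_3=y .
\]
Indeed, invariance makes $\nu$ and $s$ orthogonal to the roots of $\fz$, and they differ from $w\Lambda$ and $w\rhat$ by combinations of these roots. The vector $x$ has weight $m$, so $v$ is singular of weight $\varphi^*(w\lambda)-\rhat_\fa$. Further $\omega=(m,m+2w\rhat)$, which gives $Y=8\|\rho_\fz\|^2$. Since $\|\lambda_3\|^2-\|y\|^2=16\|\rho_\fz\|^2$, Corollary \ref{test} shows that $D_3v=0$.

The weight $m$ determines $w$ up to the Weyl group of $\fz$, and the condition that $w^{-1}$ makes the positive roots of $\fz$ positive then determines $w$. So the spaces $H_w$ are mutually orthogonal.

\emph{Step 2: there are no others.} Let $v\in\Ker D_3$ be a singular unit vector and $x=v\otimes u$. By \eqref{eq2}, $\omega=(m,m+2s)$. By Lemma \ref{casimir}, $x\in\bX^m$ is an extremal vector of weight $m=w\zeta$ in a multiple of $L(\zeta)$. In particular $\fs_m$ kills $x$.

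Let $\rho_m$ be the half-sum of the roots of $\fs_m$ lying in $w\Dap$. The $\fs_m$-module $F^m$ is a multiple of the irreducible module with highest weight $\rho_m$. Since $L(\Lambda)^m\otimes F^m$ has an invariant, $L(\Lambda)^m$ is this same module. As in Step 1, $\nu=w\Lambda-\rho_m$ and $s=w\rhat-\rho_m$. Thus
\[
y:=y_3=w\lambda_3-4\rho_m=w\bigl(\zeta+2(\rhat-w^{-1}\rho_m)\bigr).
\]
The weight $\rhat-w^{-1}\rho_m$ is orthogonal to the simple roots orthogonal to $\zeta$, and is positive on the other simple coroots. Hence $\fl_y=\fl_m$ and $\fu_y=\fu_m$. By Corollary \ref{test}, $y\in\ta$, so $\fz\subset\fl_y$. By \eqref{factor}, $y$ is $\fa$-dominant and $v\in X^y$.

We claim that $\fl_y=\fz$. Let $h=h^*\in\ft$ with $(h,h)=1$. Then $\psi(h)x=\epsilon v\otimes\psi(h)u$. Here $\epsilon v$ is a singular vector in $\Ker D_3$ and $\psi(h)u$ is a vacuum vector, so the preceding argument applies to $\psi(h)x$. This vector also has weight $m$, and is therefore killed by $\fs_m$. For a root vector $e_\alpha$ of $\fs_m$ we get
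\[
0=[e_\alpha,\psi(h)]x=-\alpha(h)\psi(e_\alpha)x .
\]
The operators $\psi(e_\alpha)$ and $\psi(e_{-\alpha})$ cannot both kill $x$, so $\alpha(h)=0$. Thus $\alpha$ vanishes on $\ft$, on $K$ and on $y$. Since $y\in\ta$ has positive level, $\alpha$ vanishes on $\ta$. This proves the claim.

Multiplying $w$ on the left by an element of the Weyl group of $\fz$, which fixes $m$, we may assume $\rho_m=\rho_\fz$. Then $w\in\Wa''$ and $v\in H_w$.
\end{proof}

\subsection{Proof of Corollary \ref{mu}}
We argue as in \cite[Corollary 4.3]{KMP2}. The automorphism $\mu$ acts isometrically on $\ha$ with fixed space $\ta$. It preserves $\Dap$, fixes $\rhat$ and normalizes $\Wa$.

Let $t>0$. The condition $w\lambda_t\in\ta$ reads $(\mu w\mu^{-1})(\mu\lambda_t)=w\lambda_t$. Both $\lambda_t$ and $\mu\lambda_t$ are strictly dominant. So the condition holds if and only if $\mu\Lambda=\Lambda$ and $\mu w=w\mu$. In that case $w\lambda_t$ is $\fa$-dominant if and only if $\na_\fa\subset w\na$. Hence neither $\Wa'_t$ nor the spaces $X^{w\lambda_t}$ depend on $t$. By Proposition \ref{singular} and the proof of Theorem \ref{three}, where now $\fz=\h_0$, we get $\Ker D_t=\Ker D$ for $0<t\le3$.

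If $\mu\Lambda\ne\Lambda$, then $\Wa'_t$ is empty. Otherwise $\Wa'_t$ consists of the $w$ which commute with $\mu$ and satisfy $\na_\fa\subset w\na$. This is the set $\Wa'$ of minimal coset representatives in \cite[\S4]{KMP2}.\qed

\section{Parameters outside the interval}\label{outside}
We prove the second part of Theorem \ref{main} in the following form.

\begin{prop}\label{fail}
For every real $t\notin(0,3)$ there are $\g,\sigma,\fa,\Lambda$ such that $\Ker D_t$ has a constituent which is not of the form $V(\varphi^*(w\lambda)-\rhat_\fa)$ with $w\lambda_t|_{\h_\p}=0$.
\end{prop}

For $t=0$, take $\g=\mathfrak{sl}_3$, $\fa$ a Cartan subalgebra, $\sigma=1$ and $\Lambda=0$. Then $D_0=0$, and $F(\p)$ has a singular vector of weight $\varphi^*(\rhat-\theta)-\rhat_\fa$, where $\theta$ is the highest root. But $\rhat-\theta\notin\Wa\rhat$, since the norms differ. From now on $t\ne0$.

\subsection{A small invariant subspace}
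Let $N\ge0$ and $\g=\mathfrak{sl}_{N+2}$, with the trace form. Denote the standard basis of $E=\C^{N+2}$ by $e_0,e_1,\dots,e_N,e_\infty$, and let $\theta=E_{00}-E_{\infty\infty}$ be the highest root. Let $\fl$ be the centralizer of $\theta$, and $\fa$ the orthocomplement of $\theta$ in $\fl$. Then $\h_\p=\C\theta$ and $\p=\C\theta\oplus\fq^+\oplus\fq^-$, where $\fq^\pm$ are the nilradicals attached to $\fl$.

The Clifford module $S$ contains the ungraded submodule $\bigwedge\fq^-$, on which $\psi(\theta)$ is $\sqrt2$ times the parity operator of $\bigwedge\fq^-$. Let $\dir_t^{\fl}$ be the operator of the pair $(\g,\fl)$. On $E\otimes\bigwedge\fq^-$ we have
\begin{equation}\label{stage}
\dir_t=\dir_t^{\fl}+\tfrac12\psi(\theta)\,(\theta\otimes1+t\otimes\theta).
\end{equation}

Let $U$ be the space of $\mathfrak{sl}_N$-invariants having the same weight as $e_\infty\otimes1$. It is stable under $\dir_t$ and $\psi(\theta)$. If $N\ge1$, it has an orthonormal basis $f_1,\dots,f_4$ consisting of multiples of
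\[
e_\infty\otimes1,\quad \sum_{i=1}^Ne_0\otimes\psi(E_{i0})\psi(E_{\infty i})1,\quad e_0\otimes\psi(E_{\infty0})1,\quad\sum_{i=1}^Ne_i\otimes\psi(E_{\infty i})1 .
\]
The first two vectors are even and the last two are odd. If $N=0$, only $f_1$ and $f_3$ are present.

The cubic term of $\dir^\fl_t$ does not change the first tensor factor, so it contributes only to the entries joining $f_2$ and $f_3$. The other term contributes only to the remaining entries. Directly from the definition, $\dir^\fl_tf_1=\sqrt2\,(f_3+\sqrt Nf_4)$. By Kostant's formula \cite{Ko}, $(\dir^\fl_1)^2$ acts on $U$ by $\|\ov\Lambda+\rho\|^2-\|\ov\Lambda+\rho-\theta\|^2=2(N+1)$. After adjusting the phase of $f_2$, it follows that
\[
\dir^\fl_tf_2=\sqrt2\,(t\sqrt Nf_3-f_4).
\]

Put $c=(t-1)/2$. On $f_1,\dots,f_4$, the operator $\frac12(\theta\otimes1+t\otimes\theta)$ has eigenvalues $\frac{tN}2+c$, $\frac{tN}2-c$, $\frac{tN}2-c$, $\frac{tN}2$. By \eqref{stage}, for real $b$ the operator $\dir_t-(\frac{tN}2-b)\psi(\theta)$ acts on $U$ by $\sqrt2$ times
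\[
M(b)=\begin{pmatrix}b+c&0&1&\sqrt N\\0&b-c&t\sqrt N&-1\\1&t\sqrt N&c-b&0\\\sqrt N&-1&0&-b\end{pmatrix}.
\]
For $N=0$ the second and fourth rows and columns are to be deleted.

\begin{lemma}\label{det}
If $t<0$ or $t\ge3$, there are $N\ge0$ and $b\in\R$ with $\det M(b)=0$ and $1+t(N+1)\ne0$.
\end{lemma}
\begin{proof}
If $t<-1$ or $t\ge3$, take $N=0$. Then $\det M(b)=c^2-b^2-1$, which has a real zero since $|c|\ge1$.

Now let $q=-t\in(0,1]$. Take $N=\lfloor1/q\rfloor$ and put $\kappa=1-qN$. Then $0\le\kappa<q$ and $1+t(N+1)<0$. The determinant is
\begin{align*}
p(b)={}&b(b+c)(b-c)^2+b(b-c)+N(b-c)^2\\
&+q^2Nb(b+c)+b^2-c^2+\kappa^2,
\end{align*}
with $c=-(1+q)/2$. Substitution gives
\begin{align*}
p\bigl(-\tfrac{1-q}2\bigr)&=(\kappa-q)\bigl(\kappa-\tfrac12q(1-q)\bigr),\\
p\bigl(c(1-q)\bigr)&=\kappa^2-c^2q\kappa(3-3q+q^2)-c^2q^2(1-q)\bigl(1-c^2(2-q)\bigr).
\end{align*}
The first value is nonpositive if $\kappa\ge q/2$. For $0\le q\le1$ we have
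\[
4c^2(2-q)=2+3q-q^3\le4,\qquad 4c^2(3-3q+q^2)=3+q(3-2q-q^2+q^3)\ge3 .
\]
So the second value is at most $\kappa(\kappa-\frac34q)$, which is nonpositive if $\kappa\le q/2$. Since $p$ is monic of degree four, it has a real zero.
\end{proof}

\subsection{Proof of Proposition \ref{fail}}
We realize the parameter $b$ by a twist. Take $N$ and $b$ from Lemma \ref{det}. Let $L(\Lambda)$ be the untwisted module of large level $k$ with $\Lambda(d)=0$ and top component $E$. Define $\eta\in\R$ by
\[
(k+tg)\eta=\tfrac{tN}2-b,
\]
and put $h=\eta\theta$ and $\sigma=\exp(2\pi i\ad h)$. This automorphism preserves $\mathfrak{su}_{N+2}$ and fixes $\fa$ pointwise.

The assignments $z^n\otimes E_\alpha\mapsto z^{n+\alpha(h)}\otimes E_\alpha$ and $h'\mapsto h'+(h,h')K$, for $h'\in\h_0$, identify $\widehat L(\g,1)$ with $\widehat L(\g,\sigma)$. The twisted derivation corresponds to $d+h$ modulo $\C K$. The same shift of modes identifies the Clifford modules, and it intertwines the representations $\gamma$. The two positive systems are conjugate under $\Wa$. So $L(\Lambda)$ is an integrable highest weight module for the twisted algebra, and the orbit $\Wa\lambda$ is unchanged. (The normalization of $d$ on $F$ shifts this orbit and all weights of $\bX$ by the same multiple of $\delta$, which we ignore.)

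Under these identifications the twisted $Q_\g$ is $Q_\g-k\psi(h)$. The twisted $C_\g$ is $C_\g-g\psi(h)$, because an odd normally ordered expression in the $\psi(a)$ is determined by its anticommutators \eqref{anti}. The operators $D_\fa^M$ are unchanged. Hence the twisted operator $D_t$ corresponds to
\[
D_t-(k+tg)\eta\,\psi(\theta).
\]
On $U\subset E\otimes S\subset X$ it acts by $\sqrt2M(b)$, so it kills some nonzero $v\in U$. This vector is $\mathfrak{sl}_N$-invariant and is killed by the positive modes of $\fa$, so it is singular. In untwisted notation, $v\otimes u$ has weight $\lambda-\theta$.

Suppose that the constituent generated by $v$ has the form stated in the proposition, for some $w$. The twisted $\ta$ is the orthocomplement of $\theta-2\eta\delta$, so $w\lambda-(\lambda-\theta)$ is a multiple of this weight. Thus
\[
w\lambda=\lambda+j\theta-n\delta,\qquad j,n\in\mathbb Z,\quad n=2(j+1)\eta .
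\]
The equality $\|w\lambda\|^2=\|\lambda\|^2$ reads
\[
j(j+N+2)=n(k+g)=2(j+1)\eta(k+g).
\]
As $k\to\infty$, the number $\eta(k+g)$ stays bounded and $\eta\to0$. So $j$ is bounded independently of $k$, and $n=0$ once $k$ is large. Then $j\in\{0,-N-2\}$. Since $j\ne-1$, we get $\eta=0$, so $\sigma=1$ and $w\in\{1,s_\theta\}$. But then
\[
(w\lambda_t,\theta)=\pm\bigl(1+t(N+1)\bigr)\ne0,
\]
contrary to $w\lambda_t|_{\h_\p}=0$. This proves Proposition \ref{fail} and completes the proof of Theorem \ref{main}.\qed

\end{document}
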